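\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\underline{\emph{#1}}:}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{result}[theorem]{Main result}
\numberwithin{equation}{section}

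\begin{document}

\title{A short derivation of the hysteretic Stefan problem\\
from a forward-backward diffusion lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Helmers and Herrmann proved that single-interface solutions of a diffusion lattice with trilinear bistable nonlinearity converge, under the parabolic scaling, to the solution of a Stefan problem with hysteresis. We give a short and self-contained proof that needs no analysis of the backward diffusion. The one particle in the spinodal region enters Duhamel's formula as a bounded point source paired with the time derivative of the discrete heat kernel, and dominated convergence removes it. The same observation yields the flow rule and allows the unstable branch to be nonlinear.
\end{abstract}

{\small
\noindent Keywords: \emph{forward-backward diffusion, lattice regularization, hysteresis, Stefan problem, heat potentials}

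\smallskip
\noindent MSC (2020): 34A33, 35R25, 35R35, 74N20, 74N30
}

{\scriptsize\tableofcontents}

%-----------------------------------------------------------------------
\section{Introduction}
%-----------------------------------------------------------------------

Diffusion equations with a non-monotone constitutive law are used to model phase change \cite{Ell85}, aggregating populations \cite{Pad04}, and edge enhancement in images \cite{PM90}. Their one-dimensional prototype is
\begin{equation}\label{eq:pde}
\partial_\tau U=\partial_\xi^2P,\qquad P=\Phi'(U),
\end{equation}
with a double-well potential $\Phi$. This equation runs backwards in the \emph{spinodal region}, where $\Phi$ is concave, so a small-scale mechanism is needed to select a solution. We study the lattice
\begin{equation}\label{eq:lattice}
\dot u_j=\Delta p_j=p_{j+1}-2p_j+p_{j-1},\qquad p_j=\Phi'(u_j),\qquad j\in\Z,\quad t\ge0,
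\end{equation}
in the variables $\tau=\eps^2t$ and $\xi=\eps j$ as $\eps\to0$.

In the limit, the two phases are separated by a curve that obeys the Stefan condition and one further law, which depends on the regularization. The Cahn--Hilliard equation prescribes the Maxwell value for $P$ on this curve \cite{BBMN12}. For the viscous regularization, the entropy inequalities of \cite{Plo94,EP04} predict hysteresis: the interface can move only while $P$ equals a local extremum of $\Phi'$. The resulting free boundary problem is studied in \cite{Vis06,MTT09}, numerical schemes in \cite{LM12}, and viscous traveling waves in \cite{GHJ23}.

For the lattice, standing interfaces are treated in \cite{GN11,BGN13}. Helmers and Herrmann derived the hysteretic law for moving interfaces, first for $\Phi'(u)=u-\sgn u$ in \cite{HH13} and then in \cite{HH18} for the trilinear function
\begin{equation}\label{eq:trilinear}
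\Phi'(u)=\begin{cases}u-\sgn u&\text{for }|u|\ge u_*,\\ -\kappa u&\text{for }|u|\le u_*,\end{cases}
\qquad u_*=\frac1{1+\kappa},\qquad 0<\kappa<\infty .
\end{equation}
The second case is harder because a particle may stay in the spinodal region $(-u_*,u_*)$ for a long time and may enter it repeatedly. The proof in \cite{HH18} separates the slow and fast modes of each visit, identifies the profile left by a phase transition, and bounds the accumulated errors by a recursive estimate. It then splits the fluctuations into negligible, residual, and regular parts, proves discrete H\"older estimates for the last of these, and obtains the flow rule from entropy inequalities. A related splitting is used in \cite{HJ24} for a time-discrete bilinear scheme. We are not aware of another proof for the trilinear lattice.

In this paper we prove the theorem of \cite{HH18} without any of these steps. We set $p_*:=1-u_*$ and $u_{**}:=1+p_*$, and use only that $0<u_*<1$ and that
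\begin{equation}\label{eq:phi}
\Phi'\text{ is Lipschitz},\qquad
\Phi'(u)=u-\sgn u\ \text{ for }|u|\ge u_*,\qquad
|\Phi'(u)|\le p_*\ \text{ for }|u|\le u_* .
\end{equation}
This covers \eqref{eq:trilinear} as well as nonlinear unstable branches. The affine form of the stable branches remains essential.

\subsection{Overview of the argument}

The particles change phase one at a time. If $K(t)$ is the index of the particle whose turn it is, then
\begin{equation}\label{eq:split}
u_j(t)=p_j(t)+m_j(t)+a(t)\,\delta_j^{K(t)},\qquad 0\le a(t)\le2 .
\end{equation}
Here $m_j=\pm1$ is a sharp phase field, $\delta_j^k$ is the Kronecker symbol, and the \emph{defect} $a$ vanishes unless $u_K$ is in the spinodal region. We regard $m$ and $a$ as given, so that \eqref{eq:lattice} becomes a forced linear heat equation. The defect appears under the Laplacian. In Duhamel's formula it is therefore paired with $\Delta g=\dot g$, where $g$ is the discrete heat kernel, and
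\[
\int_0^\infty\sup_{j\in\Z}|\dot g_j(s)|\dd s<\infty .
\]
Hence the defect is felt only close to the interface and shortly after a spinodal visit, however $a$ depends on time.

This gives the convergence of $p$ away from the interface. It also gives convergence at the interface at the moment when a new particle first enters the spinodal region, since that moment follows a waiting time of order at least $1/\eps$ during which $a=0$. The entering particle has $p_K=p_*$, and in the limit this identity is the flow rule.

\subsection{Main result and outline}

We fix $0<\tau_\fin<\infty$, write $\Omega:=[0,\tau_\fin]\times\R$, and place the initial interface at the origin. For a lattice solution we define
\[
K(t):=\min\{j:u_j(t)<u_*\},\qquad
m_j(t):=\begin{cases}+1&\text{for }j<K(t),\\-1&\text{for }j\ge K(t),\end{cases}
\qquad \Xi_\eps(\tau):=\eps K(\tau/\eps^2).
\]
We also set $(U_\eps,P_\eps,M_\eps)(\tau,\xi):=(u_j,p_j,m_j)(\tau/\eps^2)$ for $\xi/\eps-j\in(-\frac12,\frac12]$. The symbols $\nabla_\eps$ and $\Delta_\eps$ denote the forward and the centered second difference quotient with step $\eps$, and $x_\pm:=\max\{\pm x,0\}$.

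\begin{assumption}[Single-interface initial data]\label{ass}
There are constants $\alpha\ge p_*$ and $\beta>0$ such that the initial data for $0<\eps\le1$ satisfy
\[
u_j(0)\ge u_*\ \text{ for }j\le0,\qquad u_j(0)\le-u_*\ \text{ for }j\ge1,
\]
and
\[
-p_*\le p_j(0)\le\min\{\alpha,\;p_*+\beta\eps(1-j)_+\}\quad\text{for all }j\in\Z .
\]
As $\eps\to0$, the functions $P_\eps(0,\cdot)$ converge locally uniformly to a locally Lipschitz function $P_\ini$.
\end{assumption}

This holds if we sample a bounded, locally Lipschitz function $P_\ini\ge-p_*$ with $P_\ini\le p_*$ on $[0,\infty)$, and so it covers the data in \cite[Main result 1.4]{HH18}. Every family that satisfies \cite[Assumption 3.1]{HH18} is covered as well, after selecting a subsequence along which the initial data converge. The bounds on second differences required there are not needed.

\begin{definition}[Hysteretic Stefan problem]\label{def}
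A solution consists of a bounded continuous function $P$ on $\Omega$ with $P(0,\cdot)=P_\ini$ and a nondecreasing Lipschitz function $\Xi$ on $[0,\tau_\fin]$ with $\Xi(0)=0$ such that, with $M(\tau,\xi):=\sgn(\Xi(\tau)-\xi)$,
\begin{align}
\partial_\tau(P+M)&=\partial_\xi^2P&&\text{in the sense of distributions},\label{eq:stefan}\\
P(\tau,\xi)&\le p_*&&\text{for }\xi\ge\Xi(\tau),\label{eq:constraint}\\
P(\tau,\Xi(\tau))&=p_*&&\text{for almost all $\tau$ with }\dot\Xi(\tau)>0.\label{eq:flow}
\end{align}
\end{definition}

Let $\Gamma:=\{\xi=\Xi(\tau)\}$. Since $\partial_\tau M=2\dot\Xi\,\delta_{\Xi}$, equation \eqref{eq:stefan} is the weak form of
\[
\partial_\tau P=\partial_\xi^2P\quad\text{in }\Omega\setminus\Gamma,\qquad\qquad
\jump{P}=0,\quad 2\dot\Xi=\jump{\partial_\xi P}\quad\text{on }\Gamma,
\]
exactly as in \cite[Theorem 4.2]{HH18}. Condition \eqref{eq:constraint} keeps the states ahead of the interface in the negative phase. The flow rule \eqref{eq:flow} says that the interface rests while $P<p_*$ on it.

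\begin{result}[Macroscopic limit of the lattice]\label{main}
Suppose that \eqref{eq:phi} and Assumption \ref{ass} hold. Then the hysteretic Stefan problem has exactly one solution $(P,\Xi)$, and with $U:=P+M$ the following is true.
\begin{enumerate}
\item \emph{(convergence)} As $\eps\to0$ we have $\Xi_\eps\to\Xi$ uniformly. The fields $U_\eps,P_\eps,M_\eps$ are uniformly bounded and converge to $U,P,M$ locally uniformly in $\Omega\setminus\Gamma$. In particular, they converge in $\sfL^q_\loc(\R)$, uniformly in $\tau$, for all $1\le q<\infty$. Moreover, $\nabla_\eps P_\eps\to\partial_\xi P$ weakly in $\sfL^2_\loc(\Omega)$.
\item \emph{(regularity and phases)} $P$ is locally H\"older continuous on $\Omega$ with exponent $1/2$, and $P(\tau,\cdot)\in\sfH^1_\loc(\R)$ for every $\tau$. We have $P\ge-p_*$ in $\Omega$, and $M=\sgn U$, $P=\Phi'(U)$ in $\Omega\setminus\Gamma$.
\item \emph{(entropy inequalities)} If $\mu$ is smooth and nondecreasing and $\eta'=\mu\circ\Phi'$, then $\partial_\tau\eta(U)\le\partial_\xi(\mu(P)\partial_\xi P)$ in the sense of distributions.
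\end{enumerate}
\end{result}

This contains Main result 1.4 of \cite{HH18} together with its detailed versions, Proposition 4.1 and Theorem 4.2. The second discrete interface curve used there is within $\eps$ of $\Xi_\eps$, and the discrete phase field used there equals $M_\eps$ outside a strip of width $O(\eps)$.

In \S\ref{sec:lattice} we prove that the phase transitions are sequential and well separated in time. Both facts, and the kink-shaped majorant behind the second, are taken from \cite[\S2]{HH18}; for the first see also \cite{HH13,LM12}. We shorten the proofs by using one invariant rectangle, in the spirit of \cite{CCS77}. The new argument is in \S\ref{sec:defect}, which replaces the fluctuation analysis of \cite[\S3]{HH18}. In \S\ref{sec:limit} we pass to the limit and prove uniqueness.

Two ideas come from the bilinear case \cite{HH13}: writing $p$ as a sum of delayed heat kernels, and reading off the flow rule at the microscopic phase transitions. The uniqueness proof is a version of Hilpert's $\sfL^1$-argument \cite{Hil89}, which was applied to this problem in \cite{Vis06,HH13}. We use no result from these papers without proof.

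%-----------------------------------------------------------------------
\section{Single-interface dynamics on the lattice}\label{sec:lattice}
%-----------------------------------------------------------------------

From now on \eqref{eq:phi} and Assumption \ref{ass} are in force, and $c,C$ are positive constants independent of $\eps$. The map $F(u):=\Delta\Phi'(u)$ is Lipschitz on $\ell^\infty(\Z)$ with some constant $L$. Hence \eqref{eq:lattice} has a unique global solution, which is continuously differentiable with values in $\ell^\infty(\Z)$.

\subsection{Invariance of single-interface states}

Let $t_0^*:=0$. For $k\ge1$ we define the \emph{first entrance time} and the \emph{phase transition time} of $u_k$ by
\[
t_k^\#:=\inf\{t\ge t_{k-1}^*:u_k(t)>-u_*\},\qquad
t_k^*:=\inf\{t\ge t_{k-1}^*:u_k(t)\ge u_*\},
\]
with $\inf\emptyset=\infty$. We further introduce a majorant $\gamma^k$ and a box $X_k:=\prod_{j\in\Z}I_j^k$ by
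\[
\gamma_j^k:=\min\{\alpha,\;p_*+\beta\eps(k-j)_+\},\qquad
I_j^k:=\begin{cases}
[u_*,\,1+\gamma_j^k]&\text{for }j<k,\\
[-u_{**},\,u_*]&\text{for }j=k,\\
[-u_{**},\,-u_*]&\text{for }j>k.
\end{cases}
\]
By \eqref{eq:phi}, every $v\in X_k$ satisfies
\begin{equation}\label{eq:box}
-p_*\le\Phi'(v_j)\le\gamma_j^k\qquad\text{for all }j\in\Z .
\end{equation}

\begin{proposition}[One phase transition at a time]\label{prop:box}
For every $k\ge1$ we have $u(t)\in X_k$ at all finite times $t\in[t_{k-1}^*,t_k^*]$.
\end{proposition}

\begin{proof}
\step{Faces of the box}
Let $v\in X_k$. If $v_j$ is the left endpoint of $I_j^k$, then the lower bound in \eqref{eq:box} is attained at $j$, so $F_j(v)\ge0$. If $j\ne k$ and $v_j$ is the right endpoint, then the upper bound is attained, so $F_j(v)\le\Delta\gamma_j^k\le0$. The last inequality holds because $\gamma^k$ is concave on $\{j\le k\}$ and constant on $\{j\ge k\}$.

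\step{Induction}
Suppose that $u(t_{k-1}^*)\in X_k$, which is true for $k=1$. For $t\in[t_{k-1}^*,t_k^*]$ let $v_j(t)$ be the point of $I_j^k$ nearest to $u_j(t)$, and put $z_j:=|u_j-v_j|$. Since $u_k\le u_*$ on this time interval, $z_j>0$ implies that $v_j$ is one of the endpoints just considered, and therefore
\[
\dot z_j=\sgn(u_j-v_j)F_j(u)\le|F_j(u)-F_j(v)|\le L\|z\|_\infty .
\]
It follows that $\|z(t)\|_\infty\le L\int_{t_{k-1}^*}^t\|z(s)\|_\infty\dd s$, and Gronwall's lemma gives $z=0$. If $t_k^*<\infty$, then $u_k(t_k^*)=u_*$ and $\gamma^k\le\gamma^{k+1}$ show that $u(t_k^*)\in X_{k+1}$.
\end{proof}

\subsection{Waiting time between phase transitions}

The semigroup $\e^{t\Delta}$ acts by convolution with the discrete heat kernel
\[
g_j(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\e^{-t\omega(\theta)}\cos(j\theta)\dd\theta,\qquad\omega(\theta):=2-2\cos\theta .
\]
This is a probability distribution on $\Z$ with mean $0$, variance $2t$, and characteristic function $\e^{-t\omega}$. From $\theta^2/3\le\omega(\theta)\le\theta^2$ on $[-\pi,\pi]$ we obtain
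\begin{equation}\label{eq:kernel}
g_0(t)\ge c(1+t)^{-1/2},\qquad g_j(t)\le C(1+t)^{-1/2},\qquad|\dot g_j(t)|\le C(1+t)^{-3/2}.
\end{equation}
The second bound, together with $j^2g_j(t)\le2t$ and $\dot g=\Delta g$, implies
\begin{equation}\label{eq:decay}
g_j(t)\to0\quad\text{and}\quad\dot g_j(t)\to0\qquad\text{as }t+|j|\to\infty .
\end{equation}

\begin{lemma}[Waiting time]\label{lem:wait}
There is $d>0$, depending only on $p_*$ and $\beta$, such that $t_{k+1}^\#\ge t_k^*+d/\eps$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We may assume $t_{k+1}^\#<\infty$ and set $s:=t_{k+1}^\#-t_k^*$. At time $t_{k+1}^\#$ we have $p_{k+1}=p_*$, $p_{k+2}\le p_*$, and $\Delta p_{k+1}=\dot u_{k+1}\ge0$, hence $p_k\ge p_*$. During $[t_k^*,t_{k+1}^\#]$ no particle lies in $(-u_*,u_*)$, so $\dot p=\Delta p$. Moreover, \eqref{eq:box} and $p_k(t_k^*)=-p_*$ give
\[
p_j(t_k^*)\le p_*+\beta\eps|j-k|-2p_*\delta_j^k .
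\]
Convolving with $g(s)$ and using the Cauchy--Schwarz inequality, we find
\[
p_*\le p_k(t_{k+1}^\#)\le p_*+\beta\eps\sqrt{2s}-2p_*g_0(s).
\]
By \eqref{eq:kernel} this forces $s(1+s)\ge c\,\eps^{-2}$, and the claim follows since $\eps\le1$.
\end{proof}

In particular $t_k^*\to\infty$, so Proposition \ref{prop:box} covers all times. Thus $u$ and $p$ are bounded uniformly in $\eps$, and $K(t)=k$ for $t\in[t_{k-1}^*,t_k^*)$. By \eqref{eq:phi}, the splitting \eqref{eq:split} holds with $a:=u_K-p_K+1\in[0,2]$, and
\begin{equation}\label{eq:azero}
a=0\quad\text{on }[t_{k-1}^*,t_k^\#]\qquad\text{for all }k\ge1 .
\end{equation}

%-----------------------------------------------------------------------
\section{Analysis of the spinodal defect}\label{sec:defect}
%-----------------------------------------------------------------------

The bound $0\le a\le2$ and \eqref{eq:azero} are all that we need to know about the spinodal visits.

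\begin{lemma}[Representation formula]\label{lem:rep}
For all $t\ge0$ and $j\in\Z$ we have
\begin{equation}\label{eq:rep}
u_j(t)-m_j(t)=\sum_{n\in\Z}g_{j-n}(t)p_n(0)-2\sum_{k=1}^{K(t)-1}g_{j-k}(t-t_k^*)-\int_0^t\dot g_{j-K(t-s)}(s)\,a(t-s)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $w:=u-m=p+a\delta^K$. Then $w(0)=p(0)$ by \eqref{eq:azero}. Between two phase transition times $m$ is constant, so
\[
\dot w=\Delta p=\Delta w-a\,\Delta\delta^K .
\]
At time $t_k^*$, $k\ge1$, the function $w$ jumps by $-2\delta^k$, and it is continuous from the right. Since $(\e^{s\Delta}\Delta\delta^k)_j=\dot g_{j-k}(s)$, Duhamel's formula is \eqref{eq:rep}.
\end{proof}

\begin{definition}[Quiet points]\label{def:quiet}
Along a sequence $\eps\to0$, points $(t,j)=(t_\eps,j_\eps)\in[0,\tau_\fin/\eps^2]\times\Z$ are called \emph{quiet} if
\[
\text{\emph{(a)}}\quad|j-K(t)|\to\infty,\qquad\text{or}\qquad
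\text{\emph{(b)}}\quad j\ge2\ \text{ and }\ t=t_j^\#\ \text{ for each }\eps .
\]
\end{definition}

\begin{corollary}[The defect is invisible at quiet points]\label{cor:quiet}
Along quiet points we have
\begin{equation}\label{eq:quiet}
p_j(t)=\sum_{n\in\Z}g_{j-n}(t)p_n(0)-2\sum_{k=1}^{K(t)-2}g_{j-k}(t-t_k^*)+o(1).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:split} and \eqref{eq:azero}, the left hand side of \eqref{eq:rep} equals $p_j(t)$ for small $\eps$. The term with $k=K(t)-1$, if present, tends to zero by \eqref{eq:decay}: in case (a) we have $|j-k|\to\infty$, and in case (b) we have $t-t_k^*\ge d/\eps$.

The integrand in \eqref{eq:rep}, extended by zero for $s>t$, is bounded by $C(1+s)^{-3/2}$. Fix $s$ and let $\eps$ be so small that $s\le d/\eps$. In case (a), Lemma \ref{lem:wait} gives $|K(t-s)-K(t)|\le1$ whenever $s\le t$, so the integrand tends to zero by \eqref{eq:decay}. In case (b), Lemma \ref{lem:wait} and \eqref{eq:azero} give $a(t-s)=0$. In both cases the integral tends to zero by dominated convergence.
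\end{proof}

%-----------------------------------------------------------------------
\section{Derivation of the hysteretic Stefan problem}\label{sec:limit}
%-----------------------------------------------------------------------

Let $G(\tau,\xi):=(4\pi\tau)^{-1/2}\e^{-\xi^2/(4\tau)}$. For a nondecreasing Lipschitz curve $\Xi$ with $\Xi(0)=0$, the macroscopic counterparts of the two sums in \eqref{eq:quiet} are
\begin{equation}\label{eq:QR}
Q(\tau,\cdot):=G(\tau,\cdot)*P_\ini,\qquad
R(\tau,\xi):=2\int_0^\tau G\big(\tau-\sigma,\xi-\Xi(\sigma)\big)\,\dot\Xi(\sigma)\dd\sigma,
\end{equation}
with $Q(0,\cdot):=P_\ini$.

\begin{lemma}[Heat potentials]\label{lem:pot}
The functions $R(\tau,\cdot)\ge0$ are bounded in $\sfH^1(\R)$ uniformly in $\tau$ and have integral $2\Xi(\tau)$. The function $P:=Q-R$ is locally $1/2$-H\"older continuous on $\Omega$, and $P(\tau,\cdot)$ is bounded in $\sfH^1_\loc(\R)$ uniformly in $\tau$. For the given $\Xi$, it is the only bounded continuous solution of \eqref{eq:stefan} with $P(0,\cdot)=P_\ini$.
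\end{lemma}

\begin{proof}
The first sentence follows from $\|G(s,\cdot)\|_{\sfH^1}\le Cs^{-3/4}$ for $s\le\tau_\fin$ and from $\int G\dd\xi=1$. In particular, $R$ is bounded and $1/2$-H\"older in $\xi$. The bounds $G(s,\cdot)\le Cs^{-1/2}$ and $|\partial_sG(s,\cdot)|\le Cs^{-3/2}$ yield
\[
|R(\tau+h,\xi)-R(\tau,\xi)|\le C\int_0^hs^{-1/2}\dd s+C\int_0^\tau\big(s^{-1/2}-(s+h)^{-1/2}\big)\dd s\le Ch^{1/2}.
\]
To treat $Q$ near a bounded interval, use a cutoff to split $P_\ini$ into a Lipschitz function and a bounded function that vanishes near the interval. The heat flow of the first is Lipschitz in $\xi$ and $1/2$-H\"older in $\tau$, and that of the second is smooth on the interval up to $\tau=0$.

Finally, $(\partial_\tau-\partial_\xi^2)R=2\dot\Xi\,\delta_\Xi=\partial_\tau M$, so $P$ solves \eqref{eq:stefan}. The difference of two solutions is a bounded continuous solution of the heat equation with zero initial data and hence vanishes.
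\end{proof}

\subsection{Compactness and pointwise limits}

We need the local limit theorem
\begin{equation}\label{eq:llt}
\eps^{-1}g_j(t)-G(\eps^2t,\eps j)\to0\qquad\text{as }\eps\to0,
\end{equation}
which holds uniformly for $j\in\Z$ and for $\eps^2t$ in compact subsets of $(0,\infty)$. It follows by substituting $\theta=\eps\vartheta$ in the Fourier integral for $g$ and using dominated convergence.

\begin{proposition}[Convergence at quiet points]\label{prop:conv}
Every sequence $\eps\to0$ has a subsequence along which $\Xi_\eps$ converges uniformly to a nondecreasing Lipschitz function $\Xi$ with $\Xi(0)=0$. Let $P=Q-R$ be given by \eqref{eq:QR}. Along this subsequence, or any further one, quiet points with $(\eps^2t,\eps j)\to(\tau,\xi)$ satisfy $p_j(t)\to P(\tau,\xi)$.
\end{proposition}

\begin{proof}
\step{Interface}
The function $\Xi_\eps$ starts at $\eps$ and jumps by $\eps$ at the times $\sigma_k:=\eps^2t_k^*$, $k\ge1$. These are at least $d\eps$ apart by Lemma \ref{lem:wait}. Thus $\Xi_\eps$ is within $\eps$ of a nondecreasing function with Lipschitz constant $1/d$, and the Arzel\`a--Ascoli theorem applies.

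\step{Initial data}
The probability measure with mass $g_{j-n}(t)$ at $\eps n$ has the characteristic function $\exp(\mathrm{i}\eps j\vartheta-t\omega(\eps\vartheta))$, which tends to $\exp(\mathrm{i}\xi\vartheta-\tau\vartheta^2)$. The measures therefore converge weakly to the Gaussian with mean $\xi$ and variance $2\tau\ge0$. Since $P_\eps(0,\cdot)$ is uniformly bounded and converges locally uniformly, the first sum in \eqref{eq:quiet} tends to $Q(\tau,\xi)$.

\step{Recent phase transitions}
Fix $\rho>0$. In the second sum write $k=K(t)-1-l$ with $l\ge1$, so that $t-t_k^*\ge ld/\eps$. For small $\eps$, the terms with $\sigma_k>\tau-\rho$ have $l\le2\rho/(d\eps)$. By \eqref{eq:kernel} they contribute at most
\[
C\sum_{1\le l\le2\rho/(d\eps)}(\eps/l)^{1/2}\le C\rho^{1/2}.
\]
The times $\sigma>\tau-\rho$ likewise contribute at most $C\rho^{1/2}$ to $R(\tau,\xi)$.

\step{Earlier phase transitions}
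There are at most $C/\eps$ remaining terms, and none if $\tau\le\rho$. By \eqref{eq:llt} and $\eps k=\Xi_\eps(\sigma_k)-\eps$, each equals $\eps G(\tau-\sigma_k,\xi-\Xi(\sigma_k))+o(\eps)$, uniformly in $k$. Their sum is thus
\[
\int_{(0,\tau-\rho]}G\big(\tau-\sigma,\xi-\Xi(\sigma)\big)\dd\Xi_\eps(\sigma)+o(1).
\]
The integrand is continuous and the monotone functions $\Xi_\eps$ converge uniformly, so this tends to the same integral with respect to $\mathrm{d}\Xi$. Letting $\rho\to0$ completes the proof.
\end{proof}

\subsection{Identification of the limit dynamics}

\begin{theorem}[Limits along subsequences]\label{thm:limit}
Each pair $(P,\Xi)$ from Proposition \ref{prop:conv} solves the hysteretic Stefan problem, and statements 1--3 of Main result \ref{main} hold along the corresponding subsequence.
\end{theorem}

\begin{proof}
\step{Fields and Stefan condition}
Lemma \ref{lem:pot} provides \eqref{eq:stefan}, the initial condition, and the regularity of $P$. Lattice points whose scaled positions converge to a point of $\Omega\setminus\Gamma$ are quiet of type (a). As $P$ is continuous, Proposition \ref{prop:conv} shows that $P_\eps\to P$ locally uniformly in $\Omega\setminus\Gamma$. On any compact subset of $\Omega\setminus\Gamma$ we have $M_\eps=M$ and $U_\eps=P_\eps+M$ for small $\eps$. The convergence in $\sfL^q_\loc$ follows because all fields are uniformly bounded.

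The bounds \eqref{eq:box} pass to the limit outside $\Gamma$ and extend to $\Gamma$ by continuity. They give $P\ge-p_*$ and \eqref{eq:constraint}. Hence $U\ge u_*$ to the left of $\Gamma$ and $U\le-u_*$ to the right, so that $M=\sgn U$ and $P=\Phi'(U)$.

\step{Flow rule}
Suppose that $\Xi(\tau_1)<\Xi(\tau_2)$. For small $\eps$, the function $\Xi_\eps$ jumps at least twice in $[\tau_1,\tau_2]$, so there is $k=k_\eps\ge2$ with $\eps^2t_k^\#\in[\tau_1,\tau_2]$. Along a further subsequence we have $\eps^2t_k^\#\to\tau\in[\tau_1,\tau_2]$ and $\eps k=\Xi_\eps(\eps^2t_k^\#)\to\Xi(\tau)$. The points $(t_k^\#,k)$ are quiet of type (b), and therefore
\[
P(\tau,\Xi(\tau))=\lim_{\eps\to0}p_k(t_k^\#)=p_* .
\]
Consequently, $\Xi$ is locally constant on the relatively open set $\{\tau:P(\tau,\Xi(\tau))\ne p_*\}$. This proves \eqref{eq:flow}.

\step{Gradients}
The identity $2p_j\Delta p_j=\Delta(p^2)_j-(p_{j+1}-p_j)^2-(p_j-p_{j-1})^2$ gives the local energy inequality
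\[
(\nabla_\eps P_\eps)^2\le\Delta_\eps(P_\eps^2)-2\,\partial_\tau\Phi(U_\eps).
\]
Multiply by a smooth compactly supported $\psi(\xi)\ge0$, integrate over $\Omega$, and move $\Delta_\eps$ onto $\psi$. The right hand side stays bounded because $P_\eps$ and $U_\eps$ do. So $\nabla_\eps P_\eps$ is bounded in $\sfL^2_\loc(\Omega)$ and converges weakly to its distributional limit $\partial_\xi P$.

\step{Entropies}
Let $N'=\mu$. Since $N$ is convex, we have $\partial_\tau\eta(U_\eps)=\mu(P_\eps)\Delta_\eps P_\eps\le\Delta_\eps N(P_\eps)$. The strong convergence of the fields yields $\partial_\tau\eta(U)\le\partial_\xi^2N(P)=\partial_\xi(\mu(P)\partial_\xi P)$.
\end{proof}

\subsection{Uniqueness of the limit}

\begin{proposition}[Uniqueness]\label{prop:unique}
The problem in Definition \ref{def} has at most one solution.
\end{proposition}

\begin{proof}
\step{Mass balance}
Given two solutions, let $W:=P_1-P_2$ and $D:=\Xi_1-\Xi_2$. By Lemma \ref{lem:pot}, $W=R_2-R_1$ is bounded in $\sfH^1(\R)\cap\sfL^1(\R)$ uniformly in $\tau$, and $\int W\dd\xi=-2D$. The quantity
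\begin{equation}\label{eq:E}
E:=\int_\R W_+\dd\xi+2D_+=\int_\R W_-\dd\xi+2D_-
\end{equation}
is therefore unchanged when the two solutions are swapped. It satisfies $E(0)=0$.

\step{One-sided estimate}
We have
\[
\partial_\tau W=\partial_\xi^2W-2\dot\Xi_1\delta_{\Xi_1}+2\dot\Xi_2\delta_{\Xi_2}\qquad\text{in }\sfL^\infty\big(0,\tau_\fin;\sfH^{-1}(\R)\big).
\]
Let $H$ be smooth and convex with $H=0$ on $(-\infty,0]$ and $H'\le1$, and test with $H'(W)$. The first two terms on the right give nonpositive contributions, so for $\tau_1<\tau_2$ we get
\[
\int_\R H(W)\dd\xi\,\Big|_{\tau_1}^{\tau_2}\le2\int_{\tau_1}^{\tau_2}\dot\Xi_2\,H'\big(W(\tau,\Xi_2(\tau))\big)\dd\tau .
\]
For almost every $\tau$ with $D\le0$ and $\dot\Xi_2>0$, conditions \eqref{eq:constraint} and \eqref{eq:flow} give $P_1\le p_*=P_2$ at $\xi=\Xi_2(\tau)$. The last integrand hence vanishes almost everywhere on $\{D\le0\}$, and so does the derivative of the Lipschitz function $D_+$. Letting $H(w)\uparrow w_+$, we obtain
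\begin{equation}\label{eq:onesided}
E(\tau_2)-E(\tau_1)\le C\int_{\tau_1}^{\tau_2}\chi_{\{D>0\}}\dd\tau .
\end{equation}

\step{Symmetry}
By \eqref{eq:onesided}, the function $C\tau-E(\tau)$ is nondecreasing. So $E$ is differentiable almost everywhere, and $E(\tau)\le\int_0^\tau\dot E\dd\sigma$. Swapping the two solutions shows that \eqref{eq:onesided} also holds with $\{D<0\}$ in place of $\{D>0\}$. Thus
\[
\dot E\le C\min\big\{\chi_{\{D>0\}},\chi_{\{D<0\}}\big\}=0\qquad\text{almost everywhere}.
\]
We conclude that $E=0$, and \eqref{eq:E} gives $W=0$ and $D=0$.
\end{proof}

By Proposition \ref{prop:conv} and Theorem \ref{thm:limit}, every sequence $\eps\to0$ has a subsequence along which the lattice data converge, in the stated sense, to a solution of the hysteretic Stefan problem. By Proposition \ref{prop:unique} this solution is always the same. The whole family therefore converges, and Main result \ref{main} is proved.

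\end{document}
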